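\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\Hb}{\overline{\mathbb H}}
\newcommand{\la}{\lambda}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Blowup for the quadratic wave equation]{A short proof of co-dimension one stable blowup for the supercritical quadratic wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Csobo, Glogi\'c and Sch\"orkhuber found an explicit self-similar solution of the quadratic wave equation and proved that in nine space dimensions it is co-dimension one stable, without symmetry assumptions. We give a short proof of their theorem that can be checked by hand. The spectral problem is solved by observing that the ratios of consecutive Taylor coefficients of a mode, suitably normalized, never leave a fixed half-plane. This one inequality covers all angular momenta and also gives the algebraic multiplicities. The nonlinear argument uses a single linearized operator and a single contraction.
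\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{NLW}
\Box u(t,x)=u(t,x)^2,\qquad \Box:=\partial_t^2-\Delta_x,
\end{equation}
for $x\in\R^d$. It is energy supercritical if $d\geq7$. In each of these dimensions, Csobo, Glogi\'c and Sch\"orkhuber \cite{CGS} discovered a closed-form self-similar solution different from the ODE blowup $6(T-t)^{-2}$. For $d=9$, the dimension we fix from now on, it reads
\begin{equation}\label{ustar}
u^*(t,x)=\frac1{t^2}\,U\Big(\frac{|x|}t\Big),\qquad U(\rho)=\frac{240(7-\rho^2)}{(7+5\rho^2)^2}.
\end{equation}
The main theorem of \cite{CGS} says that, up to symmetries, blowup via $u^*$ is unstable in only one direction. Our purpose is to prove this theorem in a simpler way.

\subsection{Main result}

\subsubsection{Preliminaries}
For $a,\xi\in\R^9$ let
\[
A_0(a):=\prod_{i=1}^9\cosh a^i,\qquad A_j(a):=\sinh a^j\prod_{i=j+1}^9\cosh a^i,\qquad
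\gamma(\xi,a):=A_0(a)-\sum_{j=1}^9A_j(a)\xi^j .
\]
Lorentz boosts, time reflection and translations turn $u^*$ into the family of solutions
\begin{equation}\label{family}
u^*_{T,x_0,a}(t,x)=\frac1{(T-t)^2}\,U_a\Big(\frac{x-x_0}{T-t}\Big),\qquad
U_a(\xi)=\frac{240\,(6\gamma(\xi,a)^2+1-|\xi|^2)}{(12\gamma(\xi,a)^2+5|\xi|^2-5)^2},
\end{equation}
see Sec.~\ref{Sec:profile}. We consider them on the backward light cones
\[
\mc C_{T,x_0}:=\{(t,x):0\le t<T,\ |x-x_0|\le T-t\}.
\]

\subsubsection{Conditional stability of blowup via $u^*$}
The following is \cite[Theorem 1.1]{CGS}.

\begin{theorem}\label{main}
Let $d=9$ and
\[
h_1(x):=\frac1{(7+5|x|^2)^3},\qquad h_2(x):=\frac{35-5|x|^2}{(7+5|x|^2)^4}.
\]
There are $M\geq1$, $\delta>0$ and $\omega\in(0,1]$ with the following property. To all real-valued $f,g\in C^\infty(\overline{\B_2})$ with
\[
\|(f,g)\|_{H^6(\B_2)\times H^5(\B_2)}\le\delta/M
\]
one can assign $a,x_0\in\overline{\B_\delta}$, $T\in[1-\delta,1+\delta]$ and $\alpha\in[-\delta,\delta]$, Lipschitz continuously with respect to this norm, so that Eq.~\eqref{NLW} with data
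\begin{equation}\label{data}
u(0,\cdot)=U(|\cdot|)+f+\alpha h_1,\qquad
\partial_tu(0,\cdot)=2U(|\cdot|)+|\cdot|U'(|\cdot|)+g+\alpha h_2
\end{equation}
has exactly one solution $u\in C^\infty(\mc C_{T,x_0})$. It blows up at $(T,x_0)$ and has the form
\[
u(t,x)=\frac1{(T-t)^2}\Big[U_a\Big(\frac{x-x_0}{T-t}\Big)+\varphi(t,x)\Big],
\]
where, for $k=0,\dots,5$,
\begin{equation}\label{conv1}
\|\varphi(t,\cdot)\|_{L^\infty(\B_{T-t}(x_0))}+(T-t)^{k-\frac92}\|\varphi(t,\cdot)\|_{\dot H^k(\B_{T-t}(x_0))}\lesssim(T-t)^\omega .
\end{equation}
Moreover, for $k=1,\dots,5$,
\begin{equation}\label{conv2}
\begin{aligned}
(T-t)^{k-\frac52}\|(u-u^*_{T,x_0,a})(t,\cdot)\|_{\dot H^k(\B_{T-t}(x_0))}&\lesssim(T-t)^\omega,\\
(T-t)^{k-\frac52}\|\partial_t(u-u^*_{T,x_0,a})(t,\cdot)\|_{\dot H^{k-1}(\B_{T-t}(x_0))}&\lesssim(T-t)^\omega .
\end{aligned}
\end{equation}
Finally, $u>0$ on $\mc C_{T,x_0}$, so the same conclusions hold for the equation $\Box u=|u|u$.
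\end{theorem}

In \cite{CGS} the bound on the boost is $|a|\le M\delta/\omega$, which follows from $|a|\le\delta$. The proof below differs from the original one in three respects.

\begin{remark}
\textit{The spectral problem.}
This is the main difficulty. In \cite{CGS}, three approximate solutions of two recurrence relations are constructed. Their errors are controlled by the Routh--Hurwitz criterion, the Phragm\'en--Lindel\"of principle and sign checks on the coefficients of large polynomials. Four inhomogeneous ODEs are then studied to exclude Jordan blocks. Here all of this is replaced by the inequality $\Re z_k\geq35$ of Lemma \ref{halfplane}. Its inductive step takes a few lines, and its initial step involves four quadratic polynomials.
\end{remark}

\begin{remark}
\textit{The nonlinear problem.}
We linearize only at $a=0$. In a space of exponentially decaying functions, the change of the potential caused by a small boost is a harmless error term. Thus we need neither modulation equations nor spectral theory for $a\neq0$. One contraction produces the solution, all twenty parameters, and their Lipschitz dependence on the data.
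\end{remark}

\begin{remark}
\textit{The free evolution.}
Its decay is read off from the usual Sobolev bounds for free waves. No adapted inner product or generation theorem is needed.
\end{remark}

\subsection{Related results}
To our knowledge, the proof in \cite{CGS} is so far the only one of Theorem \ref{main}. It builds on the work of Glogi\'c and Sch\"orkhuber \cite{GS} on the cubic equation. A radial result for $d=7$ that reaches beyond the light cone was obtained in \cite{CDGMS}. These papers solve the spectral problem by the quasi-solution method of Costin, Donninger, Glogi\'c and Huang \cite{CDGH,CDG}. See \cite{Don} for a survey and \cite{DM} for a recent application. The underlying reduction to the radius of convergence of a power series is due to Bizo\'n \cite{Biz}.

From \cite{CGS} we take the first-order formulation, the explicit unstable modes, the regularity bootstrap, and the substitution that leads to the recurrence \eqref{rec}. That paper uses this recurrence for angular momenta $0$ and $1$, and also cancels the common factors of its solutions. Everything we need is derived below, and no result of \cite{CGS} is assumed. Half-plane arguments for continued fractions go back at least to Van Vleck \cite{VV}. Tanveer, Sch\"afer, Brau and Ebert \cite[Sec.~4.2]{TSBE} used a related positivity property of a three-term recurrence to exclude unstable eigenvalues in a moving boundary problem. The new points here are the normalization \eqref{z}, which makes such an argument work for $u^*$, and its use for the algebraic multiplicities.

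Ostermann \cite{Ost} showed, for the ODE blowup, that modulation can be avoided by choosing the boost and the blowup time together in the Lyapunov--Perron method. We follow this idea, but do without the family of boosted semigroups, and the uniform bounds for it, that are used there. Defining the free semigroup through the ordinary wave propagator is also a known device, see e.g.~\cite{Don}.

\subsection{Notation}
We write $\B_R(x_0)$ for the open ball in $\R^9$, and $\B_R:=\B_R(0)$, $\B:=\B_1$. The closed right half-plane is $\Hb$, and $\Lambda:=\xi\cdot\nabla$. Pairs of functions are printed in bold, $\mb u=(u_1,u_2)$. We use the complex Hilbert spaces
\[
\mc H_m:=H^m(\B)\times H^{m-1}(\B),\qquad \mc H:=\mc H_5,\qquad \mc Y:=H^6(\B_2)\times H^5(\B_2),
\]
and $\|\cdot\|$ is the norm of $\mc H$ or the corresponding operator norm. For $m\geq5$, $H^m(\B)$ is an algebra and embeds in $C(\overline\B)$. A pair is called smooth if it lies in $C^\infty(\overline\B)^2=\bigcap_m\mc H_m$. Finally, $q:=7+5|\xi|^2$.

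\section{The stability problem in similarity coordinates}

\subsection{The blowup solutions}\label{Sec:profile}
Let $Q:=7t^2+5|x|^2$, so that $u^*=48(42t^2Q^{-2}-Q^{-1})$. From $\Box Q=-76$ and $(\partial_tQ)^2-|\nabla Q|^2=336t^2-20Q$ we get
\[
\Box Q^{-n}=n(56-20n)Q^{-n-1}+336n(n+1)t^2Q^{-n-2}.
\]
The cases $n=1,2$ give $\Box u^*=48^2(Q^{-2}-84t^2Q^{-3}+42^2t^4Q^{-4})=(u^*)^2$. The case $n=3$ gives
\begin{equation}\label{Q3}
(\Box-2u^*)Q^{-3}=84Q^{-4}.
\end{equation}
Since $A_0^2-\sum_{j\geq1}A_j^2=1$, there is a Lorentz transformation with time component $A_0t-\sum_{j\geq 1}A_jx^j$. As $Q=12t^2-5(t^2-|x|^2)$, it transforms $u^*$ into $t^{-2}U_a(x/t)$. Hence the functions \eqref{family} solve Eq.~\eqref{NLW}. Since $Q$ vanishes only at the origin, $U_a(\xi)$ is smooth in $(a,\xi)$. Note also that $U_0\geq U(1)=10$ on $\overline\B$.

\subsection{The equation for the perturbation}
Given $T>0$ and $x_0\in\R^9$, put
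\begin{equation}\label{sim}
\tau:=\log\frac T{T-t},\qquad \xi:=\frac{x-x_0}{T-t},\qquad
\Psi(\tau)(\xi):=\big((T-t)^2u(t,x),\,(T-t)^3\partial_tu(t,x)\big).
\end{equation}
The cone $\mc C_{T,x_0}$ becomes $[0,\infty)\times\overline\B$, and Eq.~\eqref{NLW} becomes
\[
\partial_\tau\Psi=\tilde{\mb L}\Psi+(0,\psi_1^2),\qquad
\tilde{\mb L}\mb u:=\big(u_2-(\Lambda+2)u_1,\ \Delta u_1-(\Lambda+3)u_2\big).
\]
The solution $u^*_{T,x_0,a}$ corresponds to the static solution $\mb U_a:=(U_a,(\Lambda+2)U_a)$. For constant $a$ and $\Psi=\mb U_a+\Phi$ we obtain
\begin{equation}\label{pert}
\partial_\tau\Phi=(\tilde{\mb L}+\mb L')\Phi+\mb N_a(\Phi),
\end{equation}
where
\[
\mb L'\mb u:=(0,2U_0u_1),\qquad \mb N_a(\mb u):=\big(0,\,2(U_a-U_0)u_1+u_1^2\big).
\]
The linear part of \eqref{pert} does not depend on $a$.

We collect the parameters in $p:=(T-1,x_0,a,\alpha)\in\R^{20}$ and always assume $|p|\le\frac14$. With $\mb f:=(f,g)$ and $\mb h:=(h_1,h_2)$, the data \eqref{data} become
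\begin{equation}\label{Phi0}
\Phi(0)=\Upsilon(p)+\mc R_p\mb f,
\end{equation}
where
\[
\mc R_p\mb f:=\big(T^2f(T\cdot+x_0),\,T^3g(T\cdot+x_0)\big),\qquad
\Upsilon(p):=\mc R_p(\mb U_0+\alpha\mb h)-\mb U_a .
\]
The map $p\mapsto\Upsilon(p)\in\mc H$ is smooth and $\Upsilon(0)=0$. We denote its derivative at $0$, extended to a complex-linear map, by $\mb J:\C^{20}\to\mc H$.

\subsection{Stability of $\mb U_a$}
Theorem \ref{main} will follow from three propositions.

\begin{proposition}\label{free}
There is a semigroup $(\mb S_0(\tau))_{\tau\geq0}$ on $\mc H$ that commutes with complex conjugation and, for each $m\geq5$, restricts to a strongly continuous semigroup on $\mc H_m$ with
\[
\|\mb S_0(\tau)\mb u\|_{\mc H_m}\lesssim_m e^{-\frac32\tau}\|\mb u\|_{\mc H_m}.
\]
The domain of its generator in $\mc H_m$ contains $\mc H_{m+1}$, and there the generator equals $\tilde{\mb L}$.
\end{proposition}

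Let $\mb L_0$ be the generator in $\mc H$. Since $\mb L'$ is bounded, $\mb L:=\mb L_0+\mb L'$ generates a strongly continuous semigroup $(\mb S(\tau))_{\tau\geq0}$ on $\mc H$.

\begin{proposition}\label{linear}
There are $\omega\in(0,1]$ and a bounded projection $\mb P$ on $\mc H$, commuting with $\mb S(\tau)$ and with complex conjugation, such that
\[
\|\mb S(\tau)(1-\mb P)\|\lesssim e^{-2\omega\tau}\qquad\text{for }\tau\geq0.
\]
The twenty columns of $\mb J$ form a basis of $\ran\mb P$, and they are eigenvectors of $\mb L$ with eigenvalues in $\{0,1,3\}$.
\end{proposition}

Let $\mc X$ be the real Banach space of real-valued $\Phi\in C([0,\infty),\mc H)$ with
\[
\|\Phi\|_{\mc X}:=\sup_{\tau\geq0}e^{\omega\tau}\|\Phi(\tau)\|<\infty.
\]

\begin{proposition}\label{nonlinear}
There is $M\geq1$ such that the following holds for all sufficiently small $\delta>0$. For every real-valued $\mb f\in\mc Y$ with $\|\mb f\|_{\mc Y}\le\delta/M$ there is a pair $(p,\Phi)\in\R^{20}\times\mc X$, depending Lipschitz continuously on $\mb f$, such that $|p|+\|\Phi\|_{\mc X}\le\delta$ and
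\begin{equation}\label{duhamel}
\Phi(\tau)=\mb S(\tau)\big(\Upsilon(p)+\mc R_p\mb f\big)+\int_0^\tau\mb S(\tau-s)\mb N_a(\Phi(s))\,ds
\qquad\text{for }\tau\geq0.
\end{equation}
\end{proposition}

Proposition \ref{free} is proved in Sec.~\ref{Sec:free}, Proposition \ref{linear} in Secs.~\ref{Sec:lin} and \ref{Sec:spec}, and Proposition \ref{nonlinear} and the theorem in Sec.~\ref{Sec:nonlin}.

\section{The free wave evolution in similarity variables}\label{Sec:free}

\begin{proof}[Proof of Proposition \ref{free}]
Fix a real extension operator from $\B$ to $\R^9$ that is bounded on every $H^m$ \cite[Ch.~VI, Theorem 5]{Stein}. Given $\mb u\in\mc H_m$, let $v$ solve $\Box v=0$ on $\R^{1+9}$ with the extension of $\mb u$ as data at $t=0$. By the Fourier transform, $(v,\partial_tv)$ is continuous on $[0,1]$ with values in $H^m(\R^9)\times H^{m-1}(\R^9)$, and its norm is $\lesssim\|\mb u\|_{\mc H_m}$. With $r:=e^{-\tau}$, define
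\[
\mb S_0(\tau)\mb u:=\big(r^2v(1-r,r\,\cdot),\ r^3\partial_tv(1-r,r\,\cdot)\big)\big|_{\B}.
\]
This is continuous in $\tau$ with values in $\mc H_m$. By finite speed of propagation, it does not depend on how $\mb u$ is extended. The function $r^2v(1-r+rt,rx)$ is a free wave whose data extend $\mb S_0(\tau)\mb u$, and this gives the semigroup law. For smooth $\mb u$, the chain rule yields $\partial_\tau\mb S_0(\tau)\mb u|_{\tau=0}=\tilde{\mb L}\mb u$ in $\mc H_m$. Since generators are closed and $\tilde{\mb L}:\mc H_{m+1}\to\mc H_m$ is bounded, this extends to $\mb u\in\mc H_{m+1}$.

The decay follows from
\[
\|w(r\,\cdot)\|_{H^n(\B)}\lesssim_n r^{-1/2}\|w\|_{H^n(\R^9)},\qquad n\geq4,\quad 0<r\le1 .
\]
To prove this bound, note that a derivative of order $j$ contributes $r^{j-9/2}\|\partial^jw\|_{L^2(\B_r)}$, which suffices if $j\geq4$. If $i:=4-j>0$, then H\"older's inequality and the embedding $H^i(\R^9)\hookrightarrow L^{18/(9-2i)}(\R^9)$ give $\|\partial^jw\|_{L^2(\B_r)}\lesssim r^{4-j}\|w\|_{H^4(\R^9)}$.
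\end{proof}

\section{Linearization around $\mb U_0$ -- Reduction of the spectral problem}\label{Sec:lin}

We use a standard fact about quasi-compact semigroups, see \cite[Proposition IV.2.12 and Theorem V.3.7]{EN}, or \cite[Theorem B.1]{Glo}.

\begin{theorem}\label{abstract}
Let $L_0$ generate an exponentially decaying strongly continuous semigroup on a Hilbert space. Let $K$ be compact, and let $(S(\tau))_{\tau\geq0}$ be generated by $L_0+K$. Then $\sigma(L_0+K)\cap\Hb$ consists of finitely many isolated eigenvalues of finite algebraic multiplicity. The sum $P$ of their Riesz projections commutes with $S(\tau)$, and $\|S(\tau)(1-P)\|\lesssim e^{-\varepsilon\tau}$ for some $\varepsilon>0$.
\end{theorem}

The operator $\mb L'$ maps $\mc H_m$ boundedly into $\mc H_{m+1}$ for $m\geq 5$, so it is compact on $\mc H$. Theorem \ref{abstract} therefore provides $\mb P$ and $\omega$ with the decay stated in Proposition \ref{linear}. Since $\mb L$ commutes with complex conjugation, so does $\mb P$. It remains to determine $\ran\mb P$, the span of the generalized eigenvectors with eigenvalues in $\Hb$.

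\begin{lemma}\label{smooth}
All elements of $\ran\mb P$ are smooth.
\end{lemma}

\begin{proof}
Let $\la\in\Hb$ and $(\mb L-\la)\mb u=\mb v$ with $\mb v$ smooth. Then
\[
\mb u=(\la-\mb L_0)^{-1}(\mb L'\mb u-\mb v)=\int_0^\infty e^{-\la\tau}\mb S_0(\tau)(\mb L'\mb u-\mb v)\,d\tau.
\]
By Proposition \ref{free}, $\mb u\in\mc H_m$ implies $\mb u\in\mc H_{m+1}$, so $\mb u$ is smooth. Now use induction along a Jordan chain.
\end{proof}

For smooth $\mb u$, the equation $(\mb L-\la)\mb u=0$ is equivalent to
\begin{equation}\label{eigen}
u_2=(\Lambda+\la+2)u_1,\qquad \mc T(\la)u_1=0,
\end{equation}
where $\mc T(\la):=(\Lambda+\la+2)(\Lambda+\la+3)-\Delta-2U_0$. If in addition $\mb v$ is smooth and $(\mb L-\la)\mb v=\mb u$, then eliminating $v_2$ gives
\begin{equation}\label{jordan}
\mc T(\la)v_1+\mc T'(\la)u_1=0,
\end{equation}
where $\mc T'(\la)=2\Lambda+2\la+5$ is the derivative in $\la$.

Next, we remove the denominator of the potential. By Eq.~\eqref{Q3},
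\[
Q^4(\Box-2u^*)(Q^{-3}w)=Q\,\Box w-84t\partial_tw+60x\cdot\nabla w+84w .
\]
Insert $w=t^{4-\la}y(x/t)$, use $\partial_t[t^{-\mu}y(x/t)]=-t^{-\mu-1}[(\Lambda+\mu)y](x/t)$, and set $t=1$. The result is $q^4\mc T(\la)(q^{-3}y)=\mc M(\la)y$, with
\begin{equation}\label{M}
\mc M(\la):=q\big[(\Lambda+\la-3)(\Lambda+\la-4)-\Delta\big]+84(\Lambda+\la-3)+60\Lambda .
\end{equation}
In view of \eqref{eigen} and \eqref{jordan}, we have to find the solutions $y,\tilde y\in C^\infty(\overline\B)$ of
\begin{equation}\label{system}
\mc M(\la)y=0,\qquad \mc M(\la)\tilde y+\mc M'(\la)y=0 .
\end{equation}
Indeed, an eigenvector $\mb u$ gives the solution $(y,\tilde y)=(0,q^3u_1)$, and a Jordan chain $\mb u,\mb v$ gives the solution $(q^3u_1,q^3v_1)$ with $y\neq0$.

For a spherical harmonic $Y$ of degree $\ell$, define
\[
y_Y(\rho):=\int_{\mathbb S^8}y(\rho\eta)Y(\eta)\,d\eta,\qquad \rho\in[-1,1].
\]
If $y,\tilde y$ are smooth and solve \eqref{system}, then $y_Y,\tilde y_Y\in C^\infty[-1,1]$. For $\rho\neq0$ they solve \eqref{system} with $\mc M$ replaced by the ordinary differential operator $\mc M_\ell$, which is obtained from \eqref{M} by setting
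\[
q=7+5\rho^2,\qquad \Lambda=\rho\partial_\rho,\qquad \Delta=\rho^{-2}\big(\Lambda(\Lambda+7)-\ell(\ell+7)\big).
\]

\begin{lemma}\label{analytic}
Let $y,\tilde y\in C^\infty(\overline\B)$ solve \eqref{system}. Then the Taylor series of $y_Y$ and $\tilde y_Y$ at $0$ have radius of convergence greater than $1$ and represent these functions on $[-1,1]$.
\end{lemma}

\begin{proof}
The vector $Z:=(y_Y,\Lambda y_Y,\tilde y_Y,\Lambda\tilde y_Y)$ satisfies a system
\[
\rho(1-\rho^2)Z'=B(\rho)Z
\]
with a matrix $B$ that is holomorphic for $|\rho|^2<\frac75$. Let $\rho_0\in\{0,\pm1\}$. The Taylor series of $Z$ at $\rho_0$ is a formal solution. Formal power series solutions of a system with a simple pole converge \cite[Ch.~4, Theorem 3.1]{CL}. The difference $W$ between $Z$ and the sum of this series vanishes to infinite order at $\rho_0$, and $|W'|\le N|W|/|\rho-\rho_0|$ near $\rho_0$ for some $N$. Thus $|W||\rho-\rho_0|^{-N}$ tends to $0$ at $\rho_0$ and does not increase as $\rho$ moves away from $\rho_0$. Hence $W=0$, and $Z$ is analytic at $0$ and $\pm1$.

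All other points of the closed unit disc are regular points of the system. So the Taylor series of $Z$ at $0$ converges in the open disc, agrees with $Z$ on $(-1,1)$, and has no singularity on the unit circle.
\end{proof}

\section{Spectral analysis}\label{Sec:spec}

\subsection{Analysis of the recurrence relation}
Fix $\ell\in\N_0$ and put
\[
\sigma_k:=\la+k-3,\qquad D_k:=k(k+7)-\ell(\ell+7),\qquad G_k:=7\sigma_k(\sigma_k+11)+60k-5D_k .
\]
Since $\Lambda\rho^k=k\rho^k$ and $\Delta\rho^k=D_k\rho^{k-2}$, a formal series $\sum_{k\geq0}c_k\rho^k$ is annihilated by $\mc M_\ell(\la)$ if and only if
\begin{equation}\label{rec}
7D_{k+2}\,c_{k+2}=G_k\,c_k+5(\sigma_k-2)(\sigma_k-3)\,c_{k-2}
\end{equation}
for all $k\geq-2$, with $c_k=0$ for $k<0$. The only nonnegative zero of $k\mapsto D_k$ is $\ell$. So the solutions of \eqref{rec} are the multiples of a single sequence $c_k=c_k(\la)$, which has $c_\ell=1$ and vanishes unless $k\in\ell+2\N_0$. Each $c_k$ is a polynomial in $\la$.

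In the rest of this subsection, $k\in\ell+2\N_0$. Let $k_\ell$ be the smallest such $k$ with $k\geq4$, and set
\[
\pi_0(\la):=(\la-1)(\la-3),\qquad \pi_1(\la):=\la(\la-1),\qquad \pi_\ell(\la):=1\quad\text{for }\ell\geq2 .
\]

\begin{lemma}\label{halfplane}
For $k\geq k_\ell$, the quotient $\hat c_k:=c_k/\pi_\ell$ is a polynomial without zeros in $\Hb$, and
\begin{equation}\label{z}
z_k:=\frac{7D_{k+2}\,\hat c_{k+2}}{\sigma_k\,\hat c_k}
\end{equation}
satisfies $\Re z_k\geq35$ for all $\la\in\Hb$.
\end{lemma}

\begin{proof}
Let $\la\in\Hb$. We repeatedly use that $\Re w\geq s>0$ implies
\begin{equation}\label{disc}
0<\Re\frac1w\le\frac1s,\qquad \Big|\Im\frac1w\Big|\le\frac1{2s}.
\end{equation}

\emph{The initial step.}
If $\ell\geq4$, then $k_\ell=\ell$, $\hat c_\ell=1$, and $z_\ell=7\sigma_\ell+77+60\ell/\sigma_\ell$. Since $\Re\sigma_\ell\geq1$, we get $\Re z_\ell\geq84$.

Let $\ell\le3$. To clear denominators, put $b_\ell:=1$ and $b_k:=(7D_{\ell+2})(7D_{\ell+4})\cdots(7D_k)\,c_k$. Then \eqref{rec} reads
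\[
b_{k+2}=G_kb_k+35D_k(\sigma_k-2)(\sigma_k-3)b_{k-2}.
\]
At most two steps of this recurrence give
\begin{align*}
\ell=0:\quad&b_2=7(\la-3)(\la+8),\\
&b_4=(7\la^2+63\la-40)\,b_2+630(\la-3)(\la-4)=7\pi_0\Theta_0,\\
\ell=1:\quad&b_3=7(\la-1)(\la+8)-10,\\
&b_5=7(\la+1)(\la+10)\,b_3+770(\la-2)(\la-3)=7\pi_1\Theta_1,\\
\ell=2:\quad&b_4=\Theta_2,\\
\ell=3:\quad&b_5=\Theta_3,
\end{align*}
where
\begin{align*}
\Theta_0&=(7\la+70)(\la+8)+120,&|\Theta_0|&\geq70\,|\la+8|,\\
\Theta_1&=(7\la+77)(\la+8)+170,&|\Theta_1|&\geq77\,|\la+8|,\\
\Theta_2&=(7\la+49)(\la+2)-48,&|\Theta_2|&\geq25\,|\la+2|,\\
\Theta_3&=(7\la+70)(\la+1)+110,&|\Theta_3|&\geq70\,|\la+1|.
\end{align*}
Each bound follows by dividing by the linear factor on its right-hand side, taking real parts and using \eqref{disc}. In particular, $\hat c_{k_\ell}$ is a polynomial without zeros in $\Hb$.

Now let $k=k_\ell$. For $\ell=0$, the product $(\sigma_k-2)(\sigma_k-3)b_{k-2}$ equals $(\la-1)(\la-2)b_2$, and for $\ell=1$ it equals $\la(\la-1)b_3$. In both cases it is divisible by $\pi_\ell$. By the recurrence, $\pi_\ell$ therefore divides all later coefficients. Furthermore,
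\[
z_k=7\sigma_k+77+\frac{60k-5D_k}{\sigma_k}+E_\ell,\qquad
E_\ell:=35D_k\frac{(\sigma_k-2)(\sigma_k-3)\,b_{k-2}}{\sigma_k\,b_k},
\]
where common factors are cancelled. For $\ell=0,1,2,3$ we have $D_k=44,52,26,30$, and so
\begin{align*}
|E_0|&=1540\,\Big|\frac{\la-2}{\la+1}\Big|\,\Big|\frac{\la+8}{\Theta_0}\Big|\le\frac{1540\cdot2}{70},&
|E_1|&=260\,\Big|\frac{b_3}{(\la+2)\Theta_1}\Big|\le\frac{260\cdot8}{77},\\
|E_2|&=910\,\Big|\frac{\la-1}{\la+1}\Big|\,\Big|\frac{\la-2}{\Theta_2}\Big|\le\frac{910}{25},&
|E_3|&=1050\,\Big|\frac{\la}{\la+2}\Big|\,\Big|\frac{\la-1}{\Theta_3}\Big|\le\frac{1050}{70}.
\end{align*}
Here we used $|\la-s|\le|\la+s|$ for $s\geq0$, as well as $|\la+2|\le2|\la+1|$ and $|b_3|\le8|\la+2||\la+8|$. Thus $|E_\ell|\le44$. Since $\Re\sigma_k\geq1$ and $5D_k\le60k$, we conclude that $\Re z_k\geq84-44>35$.

\emph{The inductive step.}
Let $k\geq k_\ell+2\geq6$, and assume $\hat c_{k-2}\neq0$ and $\Re z_{k-2}\geq35$. Then $\hat c_k\neq0$. Since $\sigma_{k-2}=\sigma_k-2$, Eq.~\eqref{rec} takes the form
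\begin{equation}\label{zrec}
z_k=7\sigma_k+77-\frac{5D_k-60k}{\sigma_k}+35D_k\Big(1-\frac3{\sigma_k}\Big)\frac1{z_{k-2}} .
\end{equation}
We have $\Re\sigma_k\geq k-3\geq3$, so \eqref{disc} gives
\[
\Re\Big[\Big(1-\frac3{\sigma_k}\Big)\frac1{z_{k-2}}\Big]
=\Big(1-3\Re\frac1{\sigma_k}\Big)\Re\frac1{z_{k-2}}+3\Im\frac1{\sigma_k}\Im\frac1{z_{k-2}}
\geq-\frac3{140(k-3)} .
\]
From $0<D_k\le k(k+7)$ and $k\geq6$ we get $5D_k-60k\le5k(k-3)$ and $D_k\le(k-3)(k+20)$. Hence
\[
\Re z_k\geq7(k-3)+77-5k-\tfrac34(k+20)=\tfrac54k+41>35 .\qedhere
\]
\end{proof}

The characteristic roots of \eqref{rec}, as a recurrence with step two, are $1$ and $-\frac57$. Lemma \ref{halfplane} rules out the negative one. This could be deduced from Poincar\'e's theorem on difference equations, but a direct argument is just as short.

\begin{lemma}\label{radius}
For every $\la\in\Hb$, the series $\sum_{k\geq k_\ell}\hat c_k(\la)\rho^k$ has radius of convergence $1$.
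\end{lemma}

\begin{proof}
As $k\to\infty$, Eq.~\eqref{rec} reads $7\hat c_{k+2}=(2+o(1))\hat c_k+(5+o(1))\hat c_{k-2}$. So $e_k:=7\hat c_k+5\hat c_{k-2}$ satisfies
\[
e_{k+2}=e_k+o(|\hat c_k|+|\hat c_{k-2}|).
\]
Since $\Re z_{k-2}>0$ and $\arg\sigma_{k-2}\to0$, the ratio $\hat c_k/\hat c_{k-2}=\sigma_{k-2}z_{k-2}/(7D_k)$ has its argument in $[-\frac{3\pi}4,\frac{3\pi}4]$ for large $k$. Therefore $|e_k|\simeq|\hat c_k|+|\hat c_{k-2}|$. It follows that $e_{k+2}/e_k\to1$, and hence $\limsup|\hat c_k|^{1/k}=1$.
\end{proof}

\subsection{The unstable spectrum of $\mb L$}

\begin{proof}[Proof of Proposition \ref{linear}]
Let $\la\in\Hb$, let $y,\tilde y\in C^\infty(\overline\B)$ solve \eqref{system}, and let $Y$ be a spherical harmonic of degree $\ell$. The Taylor coefficients of $y_Y$ solve \eqref{rec}, so they equal $\beta c_k(\la)$ for some $\beta\in\C$. Differentiating \eqref{rec} in $\la$ shows that those of $\tilde y_Y$ equal $\beta c_k'(\la)+\tilde\beta c_k(\la)$ for some $\tilde\beta\in\C$. For $k\geq k_\ell$, these two sequences are
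\[
\beta\pi_\ell\,\hat c_k\qquad\text{and}\qquad(\beta\pi_\ell'+\tilde\beta\pi_\ell)\,\hat c_k+\beta\pi_\ell\,\hat c_k' .
\]
By Lemmas \ref{analytic} and \ref{radius}, we obtain first $\beta\pi_\ell(\la)=0$ and then $\beta\pi_\ell'(\la)+\tilde\beta\pi_\ell(\la)=0$. The zeros of $\pi_\ell$ are simple, so
\[
\beta=0\qquad\text{and}\qquad\tilde\beta\,\pi_\ell(\la)=0 .
\]
As $Y$ was arbitrary, the first identity gives $y=0$. Thus $\mb L$ has no Jordan chains for $\la\in\Hb$, and $\ran\mb P$ is spanned by eigenvectors.

The second identity shows that $\tilde y$ contains only harmonics whose degree satisfies $\pi_\ell(\la)=0$. In that case the series terminates, and $\tilde y_Y$ is a multiple of $\rho^\ell(1+c_{\ell+2}(\la)\rho^2)$. Here $c_2=b_2/126$ for $\ell=0$ and $c_3=b_3/154$ for $\ell=1$. Conversely, these terminating series give polynomial solutions of $\mc M(\la)\tilde y=0$. By \eqref{eigen}, a basis of $\ran\mb P$ is therefore formed by the twenty eigenvectors $(w,(\Lambda+\la+2)w)$ with
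\begin{equation}\label{modes}
\begin{array}{lll}
\la=3,&\ell=0:&w=q^{-3}=h_1,\\[3pt]
\la=1,&\ell=0:&w=23520\,(1-|\xi|^2)\,q^{-3}=(\Lambda+2)U_0,\\[3pt]
\la=1,&\ell=1:&w=-480\,\xi^j(77-5|\xi|^2)\,q^{-3}=\partial_jU_0,\\[3pt]
\la=0,&\ell=1:&w=-8640\,\xi^j(7-3|\xi|^2)\,q^{-3}=-\partial_{a^j}U_a|_{a=0},
\end{array}
\end{equation}
where $j=1,\dots,9$. The last equality in each line is a direct differentiation, using $\partial_{a^j}\gamma(\xi,0)=-\xi^j$ in the fourth line. Since $h_2=(\Lambda+5)h_1$ and $\partial_j(\Lambda+2)=(\Lambda+3)\partial_j$, these eigenvectors are exactly the derivatives of $\Upsilon$ at $p=0$ with respect to $\alpha$, $T$, $x_0^j$ and $a^j$, in this order.
\end{proof}

\section{Nonlinear theory}\label{Sec:nonlin}

\subsection{Construction of the solution and the parameters}

\begin{proof}[Proof of Proposition \ref{nonlinear}]
On the finite-dimensional space $\ran\mb P$, the semigroup extends to a group. By Proposition \ref{linear}, $\|\mb S(\tau)\mb P\|\lesssim1$ for $\tau\le0$. Hence the Lyapunov--Perron operator
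\[
(\mc KG)(\tau):=\int_0^\tau\mb S(\tau-s)(1-\mb P)G(s)\,ds-\int_\tau^\infty\mb S(\tau-s)\mb PG(s)\,ds
\]
is bounded on $\mc X$. Moreover, $(\mc KG)(0)\in\ran\mb P$ and
\begin{equation}\label{K}
(\mc KG)(\tau)=\mb S(\tau)(\mc KG)(0)+\int_0^\tau\mb S(\tau-s)G(s)\,ds .
\end{equation}

Write the data \eqref{Phi0} as $\mb Jp+\mb E$, where
\[
\mb E=\mb E(p,\mb f):=\Upsilon(p)-\mb Jp+\mc R_p\mb f .
\]
Let $\delta\le\frac14$, and equip $\mc B_\delta:=\{(p,\Phi)\in\R^{20}\times\mc X:|p|+\|\Phi\|_{\mc X}\le\delta\}$ with the sum norm. For real-valued $\mb f$ with $\|\mb f\|_{\mc Y}\le\delta$, define $\Gamma_{\mb f}:\mc B_\delta\to\R^{20}\times\mc X$ by
\[
\Gamma_{\mb f}(p,\Phi):=\Big(\mb J^{-1}\big[(\mc K\mb N_a(\Phi))(0)-\mb P\mb E\big],\ \ \mb S(\cdot)(1-\mb P)\mb E+\mc K\mb N_a(\Phi)\Big).
\]
Here $\mb J^{-1}$ is the inverse of $\mb J:\C^{20}\to\ran\mb P$. It maps real-valued functions to $\R^{20}$, because the columns of $\mb J$ are real. At a fixed point of $\Gamma_{\mb f}$ we have
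\[
\Phi(0)=(1-\mb P)\mb E+(\mc K\mb N_a(\Phi))(0)=\mb E+\mb Jp,
\]
so \eqref{K} shows that \eqref{duhamel} holds.

For $|p|\le\frac14$, the map $\xi\mapsto T\xi+x_0$ sends $\B$ into $\B_2$, and differentiating $\mc R_p\mb f$ in $p$ costs one derivative of $\mb f$. Thus $\|\mc R_p\mb f\|\lesssim\|\mb f\|_{\mc Y}$ and $\|\mc R_p\mb f-\mc R_{\tilde p}\mb f\|\lesssim|p-\tilde p|\,\|\mb f\|_{\mc Y}$. The derivative of $\Upsilon(p)-\mb Jp$ is $O(|p|)$. Also, $\|U_a-U_{\tilde a}\|_{H^5(\B)}\lesssim|a-\tilde a|$, and $H^5(\B)$ is an algebra. Consequently, for $(p,\Phi),(\tilde p,\tilde\Phi)\in\mc B_\delta$ and $\|\mb f\|_{\mc Y},\|\tilde{\mb f}\|_{\mc Y}\le\delta$,
\begin{align*}
\|\mb E(p,\mb f)-\mb E(\tilde p,\tilde{\mb f})\|&\lesssim\delta|p-\tilde p|+\|\mb f-\tilde{\mb f}\|_{\mc Y},\\
\|\mb N_a(\Phi)-\mb N_{\tilde a}(\tilde\Phi)\|_{\mc X}&\lesssim\delta\big(|p-\tilde p|+\|\Phi-\tilde\Phi\|_{\mc X}\big).
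\end{align*}
So there is $C\geq1$, independent of $\delta$, such that for $\zeta,\tilde\zeta\in\mc B_\delta$, in the sum norm,
\begin{equation}\label{contraction}
\|\Gamma_{\mb f}(\zeta)-\Gamma_{\tilde{\mb f}}(\tilde\zeta)\|\le C\delta\|\zeta-\tilde\zeta\|+C\|\mb f-\tilde{\mb f}\|_{\mc Y}.
\end{equation}
Put $M:=2C$, and let $\delta\le1/M$ and $\|\mb f\|_{\mc Y}\le\delta/M$. Since $\Gamma_{\mb 0}(0)=0$, Eq.~\eqref{contraction} shows that $\Gamma_{\mb f}$ maps $\mc B_\delta$ into itself and contracts with constant $\frac12$. By \eqref{contraction} again, its fixed point is an $M$-Lipschitz function of $\mb f$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\mb f=(f,g)$ be as in the theorem, and take $(p,\Phi)$ from Proposition \ref{nonlinear}. The assertions about the parameters are then proved.

\emph{Smoothness.}
Insert $\mb S(\tau)=\mb S_0(\tau)+\int_0^\tau\mb S_0(\tau-s)\mb L'\mb S(s)\,ds$ into \eqref{duhamel} and use Fubini's theorem. This gives
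\[
\Phi(\tau)=\mb S_0(\tau)\Phi(0)+\int_0^\tau\mb S_0(\tau-s)\mb F(\Phi(s))\,ds,\qquad
\mb F(\mb u):=(0,\,2U_au_1+u_1^2).
\]
For $m\geq5$, $\mb F$ is a continuous polynomial map from $\mc H_m$ to $\mc H_{m+1}$, and $\Phi(0)$ is smooth. By Proposition \ref{free} and induction, $\Phi\in C([0,\infty),\mc H_m)$ for all $m$. In particular, we may differentiate the last formula in each $\mc H_m$, and we obtain $\partial_\tau\Phi=\tilde{\mb L}\Phi+\mb F(\Phi)$. This equation shows inductively that $\Phi\in C^j([0,\infty),\mc H_m)$ for all $j$ and $m$. Hence $\Phi=(\phi_1,\phi_2)$ is smooth on $[0,\infty)\times\overline\B$ and solves \eqref{pert} and \eqref{Phi0} classically. Via \eqref{sim}, $\Psi=\mb U_a+\Phi$ defines a solution $u\in C^\infty(\mc C_{T,x_0})$ of \eqref{NLW} with data \eqref{data}.

\emph{Uniqueness.}
The difference of two smooth solutions solves a linear wave equation with zero data and a potential that is bounded on every truncated cone. It vanishes by the local energy inequality and Gronwall's lemma. The same argument applies to $\Box u=|u|u$.

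\emph{Asymptotics and positivity.}
We have $\varphi(t,x)=\phi_1(\tau,\xi)$ and
\[
u-u^*_{T,x_0,a}=(T-t)^{-2}\phi_1(\tau,\xi),\qquad \partial_t(u-u^*_{T,x_0,a})=(T-t)^{-3}\phi_2(\tau,\xi).
\]
Moreover, $\|\Phi(\tau)\|\le\delta e^{-\omega\tau}\lesssim(T-t)^\omega$. The bounds \eqref{conv1} and \eqref{conv2} now follow from the embedding $H^5(\B)\hookrightarrow L^\infty(\B)$ and the identity
\[
\Big\|w\Big(\frac{\cdot-x_0}{T-t}\Big)\Big\|_{\dot H^k(\B_{T-t}(x_0))}=(T-t)^{\frac92-k}\|w\|_{\dot H^k(\B)} .
\]
Finally, $U_a+\phi_1=U_0+O(\delta)\geq5$ on $[0,\infty)\times\overline\B$ if $\delta$ is small. So $u\geq5(T-t)^{-2}$ on $\mc C_{T,x_0}$. Thus $u$ is positive and blows up at $(T,x_0)$. \qed

\begin{remark}
\textit{Stable ODE blowup.}
The same argument yields the stability of the ODE blowup for $d\in\{7,9\}$, which is \cite[Theorem 1.2]{CGS}; see \cite{Ost} for all dimensions. Replace $U_a$ by $6\gamma(\xi,a)^{-2}$ and the Sobolev indices $4,5,6$ by $\frac{d-1}2,\frac{d+1}2,\frac{d+3}2$. Set $x_0=0$ and $\alpha=0$, and use $\mc T$ in place of $\mc M$. The recurrence then has only two terms,
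\[
(k+2-\ell)(k+\ell+d)\,c_{k+2}=(\la+k-1)(\la+k+6)\,c_k .
\]
So Lemma \ref{radius} is immediate, with $k_\ell=\ell+2$, $\pi_0=\la-1$, $\pi_1=\la$ and $\pi_\ell=1$ for $\ell\geq2$. The unstable eigenvectors are $\partial_T\Upsilon(0)=12(1,3)$ and $\partial_{a^j}\Upsilon(0)=-12(\xi^j,3\xi^j)$, and Sec.~\ref{Sec:nonlin} applies with $p=(T-1,a)\in\R^{d+1}$.
\end{remark}

\end{document}
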